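\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{indentfirst}

\newtheorem{prob}{Problem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Max-Min problem on spectral radius and connectedness for graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
The Max-Min problem asks for the maximal spectral radius of a minimally $k$-(edge)-connected graph of order $n$. The answer is known for $k\le2$. For $k\ge3$, Lou and He [Electron. J. Combin. 32(2) (2025) \#P2.33] proved that $K_{k,n-k}$ is the unique extremal graph when $n\ge 10368k^3(k+1)^2$. We solve the problem for all $k\ge3$ and all $n\ge k+1$, for both kinds of connectivity, and we determine all extremal graphs. Each of them is the join of an independent set and a regular graph. In particular, we find exactly when $K_{k,n-k}$ is extremal: the threshold is $n=\frac{5+\sqrt5}{2}k+O(1)$. It follows that a minimally $k$-(edge)-connected graph with maximal spectral radius need not have the maximal number of edges.

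\begin{flushleft}
\textbf{Keywords:} minimally $k$-(edge)-connected graph; spectral radius; extremal graph; connectivity

\textbf{AMS Classification:} 05C50\ \ 05C40\ \ 05C35
\end{flushleft}

\section{Introduction}

All graphs in this paper are finite and simple. A graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ vertices. It is \emph{$k$-edge-connected} if it has at least two vertices and cannot be disconnected by deleting fewer than $k$ edges. A $k$-(edge)-connected graph is \emph{minimally $k$-(edge)-connected} if the deletion of any edge destroys this property. We call the two settings the \emph{vertex case} and the \emph{edge case}. For such a graph $G$ we always write
\[
S=\{v\in V(G)\mid d(v)=k\},\qquad T=\{v\in V(G)\mid d(v)>k\}.
\]

Much of the classical theory concerns these two sets. Halin \cite{Halin} and Lick \cite{Lick} showed that $S\neq\varnothing$ in the vertex case and in the edge case, respectively. In the vertex case, Mader \cite{Mader72} proved that $T$ induces a forest and that $|S|$ is at least the maximum degree. The maximal size has also been studied. By results of Mader \cite{Mader71a,Mader71b}, in both cases $K_{k,n-k}$ is the only graph of order $n\ge3k$ with the maximal number of edges ($k\ge2$). For $n\le 3k-2$, Cai \cite{Cai} obtained the bound $\lfloor (n+k)^2/8\rfloor$ in the vertex case. Our first result bounds the degree sum over a neighbourhood. Here $d_T(u)$ is the number of neighbours of $u$ in $T$, and $N[u]=N(u)\cup\{u\}$.

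\begin{thm}\label{thm-1.1}
Let $G$ be a minimally $k$-(edge)-connected graph of order $n$, where $k\ge3$, and let $u\in T$.

{\rm(i)} If $|T|\le k$, then $\sum_{w\in N(u)}d(w)\le k|S|+d_T(u)$.

{\rm(ii)} If $|T|\ge k+1$, then $\sum_{w\in N(u)}d(w)\le k(n-k)$. The inequality is strict if $G$ is bipartite and $T\not\subseteq N[u]$.
\end{thm}

The \emph{spectral radius} $\rho(G)$ is the largest eigenvalue of the adjacency matrix of $G$. The spectral counterpart of the size problem is the following Max-Min problem.

\begin{prob}\label{prob-1}
Determine the maximal spectral radius of a minimally $k$-(edge)-connected graph of order $n$, and find the graphs attaining it.
\end{prob}

For $k=1$ the graphs are trees, and the star is extremal. Chen and Guo \cite{CG} settled $k=2$, and Fan, Goryainov and Lin \cite{FGL} treated minimally $3$-connected graphs. For general $k\ge3$, Lou and He \cite{LH} proved that $K_{k,n-k}$ is the unique extremal graph provided that
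\[
n\ge 18k\big(24k(k+1)\big)^2=10368k^3(k+1)^2 .
\]
To our knowledge, this is the widest range in which the problem has been solved for general $k$. The version with given size was studied by Lou, Gao and Huang \cite{LGH} for $k=2$, and by Zhai, Lin and Shu for general $k$ and large size (see the account in \cite{WLL}). Wang, Li and Lin \cite{WLL} recently considered a different class, the minimally $(k,k)$-edge-connected graphs.

Lou and He showed that, for large $n$, the condition $\rho^2(G)\ge k(n-k)$ forces $k$ vertices of high degree. We prove a complementary statement with no condition on $n$.

\begin{thm}\label{thm-1.2}
Let $G$ be a minimally $k$-(edge)-connected graph of order $n$, where $k\ge3$. If $\rho^2(G)\ge k(n-k)$, then at most $k$ vertices of $G$ have degree greater than $k$.
\end{thm}

Let $pK_1\vee R$ be the join of an independent set of size $p$ and a graph $R$. If $R$ is $(k-p)$-regular of order $n-p$, then this join has spectral radius
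\[
\rho_p=\frac{k-p+\sqrt{(k-p)^2+4p(n-p)}}{2}.
\]
Call an integer $p$ with $0\le p\le k$ \emph{admissible} if $(n-p)(k-p)$ is even and, in the vertex case, $p\ne k-1$. Put
\[
\theta=\max\{\rho_p\mid p\text{ is admissible}\}.
\]
Our main result answers Problem \ref{prob-1} in all remaining cases.

\begin{thm}\label{thm-1.3}
Let $k\ge3$ and $n\ge k+1$. The maximal spectral radius of a minimally $k$-(edge)-connected graph of order $n$ is $\theta$. The extremal graphs are exactly the graphs $pK_1\vee R$ such that $p$ is admissible, $\rho_p=\theta$, and $R$ is a $(k-p)$-regular graph of order $n-p$ which, in the vertex case with $p<k$, is $(k-p)$-connected.
\end{thm}

The value $p=k$ gives $K_{k,n-k}$, so we obtain the exact range of validity of the Lou--He theorem.

\begin{thm}\label{thm-1.4}
Let $k\ge3$ and $n\ge k+1$. Set $c=1$ in the edge case with $n-k$ odd, and $c=2$ otherwise. Then $K_{k,n-k}$ is an extremal graph for Problem \ref{prob-1} if and only if
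\[
n\ge\tfrac12\Big(5k-2c+\sqrt{5k^2-4ck}\Big),
\]
and it is the only one if and only if this inequality is strict. In particular, it is the only one whenever $n\ge\frac{5+\sqrt5}{2}k-1$.
\end{thm}

For $k=3$, for instance, the condition $n\ge4478976$ of \cite{LH} becomes $n\ge8$ in the vertex case and $n\ge9$ in the edge case.

Lou and He deduced that, in their range, a graph with maximal spectral radius also has maximal size. By Theorem \ref{thm-1.4} and Mader's results, this fails whenever $3k\le n<\frac12(5k-4+\sqrt{5k^2-8k})$, and such $n$ exist for every $k\ge5$. For example, when $k=5$ and $n=15$, the graph $3K_1\vee C_{12}$ has $48$ edges and spectral radius $1+\sqrt{37}$. The graph $K_{5,10}$ has $50$ edges but the smaller spectral radius $\sqrt{50}$. It would be interesting to have an equally complete answer for given size.

\begin{prob}
For all $k\ge3$ and $m$, which minimally $k$-(edge)-connected graphs with $m$ edges have maximal spectral radius?
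\end{prob}

Section \ref{sec2} contains the structural lemmas and the proof of Theorem \ref{thm-1.1}. Theorems \ref{thm-1.2}, \ref{thm-1.3} and \ref{thm-1.4} are proved in Section \ref{sec3}.

\section{Structural properties}\label{sec2}

From now on $k\ge3$, and $G$ is a minimally $k$-(edge)-connected graph of order $n$ with vertex set $V$. For $X\subseteq V$, let $N_X(v)=N(v)\cap X$ and $d_X(v)=|N_X(v)|$. Let $e(X)$ be the number of edges inside $X$, and $e(X,Y)$ the number of edges between disjoint sets $X$ and $Y$. We also write
\[
\eps(v)=d(v)-k,\qquad s(X)=|X\cap S|,\qquad \vol(X)=\sum_{v\in X}d(v)=k|X|+\sum_{v\in X\cap T}\eps(v).
\]
Throughout this section we assume that $T\ne\varnothing$. We begin with the vertex case.

\begin{lem}[Mader \cite{Mader72}]\label{lem-2.1}
If $G$ is minimally $k$-connected, then $G[T]$ is a forest.
\end{lem}

Let $G$ be minimally $k$-connected. Since $T\ne\varnothing$, we have $n\ge k+2$. For each edge $uw$, fix a set $C$ of at most $k-1$ vertices such that $G-uw-C$ is disconnected. As $G-C$ is connected, $uw$ is a bridge of $G-C$. Let $B(u,w)$ be the vertex set of the component of $G-uw-C$ containing $w$. Thus $V$ is the disjoint union of $B(w,u)$, $C$ and $B(u,w)$, and $uw$ is the only edge between $B(w,u)$ and $B(u,w)$. The argument for part (i) below goes back to Mader \cite{Mader72} (see also \cite[Chapter I]{BB}); we include it for completeness.

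\begin{lem}\label{lem-2.2}
Let $G$ be minimally $k$-connected.

{\rm(i)} For $u\in T$, the sets $B(u,w)$ with $w\in N(u)$ are pairwise disjoint.

{\rm(ii)} For every edge $uw$, we have $s(B(u,w))\ge\max\{1,\eps(w)\}$.
\end{lem}

\begin{proof}
(i) Let $w_1,w_2$ be distinct neighbours of $u$. Let $C_i$ be the set fixed for $uw_i$, and put $A_i=B(w_i,u)$ and $B_i=B(u,w_i)$. Define
\[
Q=(C_1\cup C_2)\setminus(B_1\cup B_2),\qquad Q'=(C_1\cup C_2)\setminus(A_1\cup A_2).
\]
Then $|Q|+|Q'|=|C_1|+|C_2|\le2k-2$. Every edge leaving $A_1\cap A_2$, except $uw_1$ and $uw_2$, ends in $Q$. If $A_1\cap A_2=\{u\}$, then $k+1\le d(u)\le|Q|+2$. Otherwise $Q\cup\{u\}$ separates $(A_1\cap A_2)\setminus\{u\}$ from $w_1$. Either way $|Q|\ge k-1$, so $|Q'|\le k-1$.

Since $w_1\notin B_2$ and $w_2\notin B_1$, every edge leaving $B_1\cap B_2$ ends in $Q'$. If $B_1\cap B_2$ were nonempty, then $Q'$ would separate it from $u$, which is impossible.

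(ii) Write $B=B(u,w)$, and let $C$ be the set fixed for $uw$. Suppose that $B\subseteq T$. Then $d(w)>|C|+1$, so $|B|\ge2$. By Lemma \ref{lem-2.1}, $G[B]$ is a tree, so it has a leaf $v\ne w$. But then $d(v)\le1+|C|\le k$, a contradiction. Hence $s(B)\ge1$.

Now let $w\in T$. By (i), the $d(w)-1$ sets $B(w,y)$ with $y\in N(w)\setminus\{u\}$ are disjoint from each other and from $B(w,u)$. So they lie in $B\cup C$, and each of them meets $S$. Therefore $d(w)-1\le s(B)+k-1$, that is, $\eps(w)\le s(B)$.
\end{proof}

Summing (ii) over $w\in N(u)$ and using (i), we obtain in the vertex case
\begin{equation}\label{eq-vertex}
\sum_{w\in N_T(u)}\big(\eps(w)-1\big)\le|S|-d(u)\qquad\text{for every }u\in T.
\end{equation}

We turn to the edge case. Let $\partial(X)=e(X,V\setminus X)$. In any graph of minimum degree at least $k$,
\begin{equation}\label{eq-cut}
\partial(X)\ge\vol(X)-|X|(|X|-1)=|X|(k+1-|X|)+\sum_{v\in X}\eps(v).
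\end{equation}
Note that $|X|(k+1-|X|)\ge k$ when $1\le|X|\le k$.

Let $G$ be minimally $k$-edge-connected. We use the following terms.
\begin{itemize}
\item A set $X$ is \emph{tight} if $\partial(X)=k$. Every edge leaves some tight set, and the complement of a tight set is tight.
\item A tight set is \emph{heavy} if it meets $T$. An \emph{end} is an inclusion-minimal heavy set.
\item A tight set $B$ is \emph{deep} if it contains a heavy set $Y$ with $|B\setminus Y|\ge2$.
\end{itemize}
For $u\in T$, let $\mathcal B(u)$ be the family of inclusion-maximal tight sets not containing $u$.

\begin{lem}\label{lem-2.3}
Let $G$ be minimally $k$-edge-connected.

{\rm(i)} Every heavy set has at least $k+1$ vertices.

{\rm(ii)} For $u\in T$, the members of $\mathcal B(u)$ are pairwise disjoint and cover $N(u)$.

{\rm(iii)} If $Y$ is an end, then $Y\cap T$ is independent and $s(Y)\ge\frac k2+1$.
\end{lem}

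\begin{proof}
Part (i) follows from \eqref{eq-cut}. We use the standard inequality $\partial(X\cap Y)+\partial(X\cup Y)\le\partial(X)+\partial(Y)$. It shows that if $X,Y$ are tight, $X\cap Y\neq\varnothing$ and $X\cup Y\ne V$, then $X\cap Y$ and $X\cup Y$ are tight. This gives the disjointness in (ii). Each neighbour of $u$ lies in a tight set avoiding $u$, so (ii) holds.

For (iii), suppose that $v,v'\in Y\cap T$ are adjacent. Take a tight set $X$ containing exactly one of them. Replacing $X$ by its complement if necessary, we may assume that $X\cup Y\ne V$. Then $X\cap Y$ is a heavy proper subset of $Y$, a contradiction.

Let $a=|Y\cap T|$ and $s=s(Y)$. Each vertex of $Y\cap T$ has at least $k+1-s$ neighbours outside $Y$, so $a(k+1-s)\le k$. If $a\ge2$, this gives $s\ge\frac k2+1$. If $a=1$, then $s\ge k$ by (i).
\end{proof}

The next lemma is the main structural step in the edge case.

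\begin{lem}\label{lem-2.4}
Let $G$ be minimally $k$-edge-connected, let $B$ be tight, let $u\notin B$, and put $W=N_B(u)$.

{\rm(i)} $\vol(W)\le k|B|$.

{\rm(ii)} If $B$ is deep, then $\vol(W)\le k(|B|-k+1)$, with strict inequality if $W$ is independent.

{\rm(iii)} If $B$ is not deep, then $\vol(W)\le k\,s(B)+|W\cap T|$. Moreover, $\vol(W)\le k\,s(B)$ unless $B$ is an end and $|W|=k$.
\end{lem}

\begin{proof}
Since $|W|\le\partial(B)=k$, we have $\vol(W)\le|W|(|B|-1)+k\le k|B|$. This proves (i).

Whenever $Y$ is a tight proper subset of $B$, we put $M=B\setminus Y$ and $c=e(Y,V\setminus B)$. Then
\begin{equation}\label{eq-M}
e(Y,M)=e(M,V\setminus B)=k-c,\qquad \partial(M)=2(k-c)\ge k .
\end{equation}

(ii) Choose a heavy set $Y\subset B$ with $m=|M|\ge2$, and let $j=|W\cap M|$. Then $j\le\min\{m,k-c\}$ and $|W\cap Y|\le c$. Hence
\begin{equation}\label{eq-deep}
\vol(W)\le j(m-1)+\partial(M)+c(|Y|-1)+\partial(Y).
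\end{equation}
Using \eqref{eq-M} and $|Y|\ge k+1$, we get
\begin{align*}
k|B|-\vol(W)&\ge(k-j)(m-1)+k+(k-c)(|Y|-3)\\
&\ge(k-j)(m-1)+k+(k-c)(k-2).
\end{align*}
We claim that $(k-j)(m-1)\ge c(k-2)$. If $m\ge k-1$, this follows from $k-j\ge c$. If $2\le m\le k-2$, then \eqref{eq-cut} gives $2(k-c)\ge m(k+1-m)\ge2(k-1)$. Thus $c\le1$, while $(k-j)(m-1)\ge(k-m)(m-1)\ge k-2$. This proves the claim, and so $k|B|-\vol(W)\ge k(k-1)$.

By \eqref{eq-M} there is an edge between $Y$ and $M$, and it is counted twice on the right of \eqref{eq-deep}. If $W$ is independent, this edge has at most one endpoint in $W$, so \eqref{eq-deep} is strict.

(iii) If $W\subseteq S$, then $\vol(W)=k|W|\le k\,s(B)$. So assume that $W\cap T\ne\varnothing$. Then $B$ contains an end $Y$, and $|B\setminus Y|\le1$. Write $s=s(Y)$, and recall that $Y\cap T$ is independent and $s\ge\frac k2+1$.

\textbf{Case 1: $B=Y\cup\{v\}$ with $v\notin Y$.}
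By \eqref{eq-M}, $d(v)=2(k-c)$. Suppose that $w\in W\cap Y$ has $i\ge1$ neighbours outside $B$. Then $d(w)=k$ or $d(w)\le s+1+i$, so $d(w)\le i\max\{k,s+2\}$. Therefore
\[
\vol(W)\le2(k-c)+c\max\{k,s+2\}=2k+c\max\{k-2,s\}.
\]
If $v\in S$, then $c=\frac k2$. As $\max\{k-2,s\}\le2s-2$, we obtain $\vol(W)\le k(s+1)=k\,s(B)$.

If $v\in T$, then $c\le\frac{k-1}2$, and so $2k+c(k-2)\le\frac12(k^2+k+2)\le ks$. It remains to show that $2k+cs\le ks$, that is, $(k-c)s\ge2k$. For $k\in\{3,4\}$ this holds because $c\le1$ and $s\ge3$. For $k\ge5$ it holds because $k-c>\frac k2$ and $s\ge4$.

\textbf{Case 2: $B=Y$.}
Let $j=|W|$ and $b=|W\cap T|$. For $w\in Y$, let $c_w$ be the number of its neighbours outside $Y$. Then $\eps(w)\le s-k+c_w$ for $w\in Y\cap T$. Also $\sum_{w\in W\cap T}c_w\le k-(j-b)$, and hence
\[
\vol(W)\le kj+b(s-k+1)+k-j .
\]
Suppose first that $s\ge k$. If $j=k$, this gives $\vol(W)\le k^2+b(s-k)+b\le ks+b$. If $j\le k-1$, then $b\le j$ gives $\vol(W)\le js+k\le ks$.

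Suppose next that $s<k$. Then $|Y\cap T|\ge2$ by Lemma \ref{lem-2.3}(i), and $c_w\ge k+1-s$ for every $w\in Y\cap T$. So at most $k-2(k-s)\le s-1$ vertices of $Y$ have a neighbour outside $Y$. Thus $j\le s-1$, and $\vol(W)\le kj+k\le ks$.
\end{proof}

If $|T|\le k$ and $u\in T$, then every deep set $B$ avoiding $u$ has $|B\cap T|\le k-1$. Lemma \ref{lem-2.4}(ii) then gives $\vol(N_B(u))\le k\,s(B)$. Consequently, when $|T|\le k$, every $u\in T$ and every tight set $B$ avoiding $u$ satisfy
\begin{equation}\label{eq-side}
\vol(N_B(u))\le k\,s(B)+d_{B\cap T}(u),\qquad\text{and hence}\qquad d_B(u)\le s(B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-1.1}]
Consider the inequality
\begin{equation}\label{eq-K}
\vol(N(u))\le k|S|+d_T(u).
\end{equation}
In the vertex case, \eqref{eq-vertex} gives $d(u)\le|S|$ and $\vol(N(u))\le kd(u)+|S|-d(u)+d_T(u)$, so \eqref{eq-K} always holds. In the edge case, we sum over $\mathcal B(u)$. By \eqref{eq-side} and Lemma \ref{lem-2.4}(iii), inequality \eqref{eq-K} holds if $|T|\le k$ or if no member of $\mathcal B(u)$ is deep. This proves (i).

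Now let $|T|\ge k+1$. If \eqref{eq-K} holds, then
\[
\vol(N(u))\le k(n-|T|)+|T|-1\le k(n-k),
\]
and the first inequality is strict when $T\not\subseteq N[u]$. Otherwise we are in the edge case and some member of $\mathcal B(u)$ is deep. Apply Lemma \ref{lem-2.4}(ii) to this member and Lemma \ref{lem-2.4}(i) to the others. We get $\vol(N(u))\le k(n-1)-k(k-1)=k(n-k)$, with strict inequality when $G$ is bipartite.
\end{proof}

\section{Spectral extremal results}\label{sec3}

Write $\rho=\rho(G)$, and let $x$ be a positive eigenvector for $\rho$. For $X\subseteq V$, put $x(X)=\sum_{v\in X}x_v$. Note that $\rho>k$ whenever $T\neq\varnothing$. We first prove Theorem \ref{thm-1.2}, using the familiar estimate by walks of length two (see \cite{FMS}).

\begin{proof}[Proof of Theorem \ref{thm-1.2}]
Suppose that $|T|\ge k+1$. Let $U$ be the set of vertices at which $x$ is largest. For $u\in U$ we have $d(u)\ge\rho>k$, so $U\subseteq T$. By Theorem \ref{thm-1.1}(ii),
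\[
k(n-k)x_u\le\rho^2x_u=\sum_{w\in N(u)}x(N(w))\le\vol(N(u))\,x_u\le k(n-k)x_u .
\]
Thus equality holds throughout, and every walk of length two starting in $U$ ends in $U$. Since $G$ is connected and $S\ne\varnothing$, it follows that $G$ is bipartite. A vertex $u\in U$ then has a vertex at distance two, which lies in $U\subseteq T$. So Theorem \ref{thm-1.1}(ii) gives $\vol(N(u))<k(n-k)$, a contradiction.
\end{proof}

We record some facts about the numbers $\rho_p$. For $0\le p\le k$, the number $\rho_p$ is the only positive root of
\[
f_p(y)=y(y-k)-p(n-y-p).
\]
Since $f_p(k)=-p(n-k-p)$, we have $\rho_p\ge k$ if and only if $p\le n-k$, and $\rho_p>k$ if and only if $0<p<n-k$. Every $p\in\{0,\dots,k\}$ with $p\equiv k\pmod2$ is admissible. In particular, $k$ is admissible, and so is one of any two consecutive integers in $\{0,\dots,k\}$. Hence $\theta\ge k$ and $\theta^2\ge k(n-k)$.

In Lemmas \ref{lem-3.1}--\ref{lem-3.7} we assume that
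\[
\rho\ge\theta\qquad\text{and}\qquad T\ne\varnothing .
\]
Then $|T|\le k$ by Theorem \ref{thm-1.2}. For $u\in T$, put $\sigma(u)=|S|-d(u)$. Theorem \ref{thm-1.1}(i) can be written as
\begin{equation}\label{eq-sigma}
\sum_{w\in N_T(u)}\big(\eps(w)-1\big)\le k\sigma(u).
\end{equation}
In particular, $\sigma(u)\ge0$.

As in \cite{LH}, we study the vertices with large entries in $x$, but we choose the cut-off differently. Let $\mu=\rho-k>0$, and scale $x$ so that $\sum_{v\in T}\max\{x_v-1,0\}=\mu$. Define
\[
L=\{v\in T\mid x_v>1\},\qquad t=|L|,\qquad z_v=x_v-1\quad(v\in L).
\]
Thus $1\le t\le k$ and $\sum_{v\in L}z_v=\mu$.

\begin{lem}\label{lem-3.1}
{\rm(i)} We have $x_v\le1$ for all $v\notin L$. If $v\in S$ and $x_v=1$, then $L\subseteq N(v)$ and all other neighbours of $v$ have entry $1$.

{\rm(ii)} For $v\in L$ we have $z_v\le\frac{\eps(v)}{\rho+1}$, with strict inequality if $L\not\subseteq N[v]$.
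\end{lem}

\begin{proof}
Let $v$ have the largest entry in $S$, and suppose that $x_v>1$. Then $\rho x_v\le kx_v+\mu$, which gives $x_v\le1$, a contradiction. So all entries outside $L$ are at most $1$. Hence, for every vertex $v$,
\begin{equation}\label{eq-basic}
\rho x_v\le d(v)+\sum_{w\in N_L(v)}z_w=\rho+\eps(v)-\sum_{w\in L\setminus N(v)}z_w ,
\end{equation}
with equality only if all neighbours of $v$ outside $L$ have entry $1$. This gives the rest of (i). It also gives (ii), because $v\in L\setminus N(v)$ for $v\in L$.
\end{proof}

In the graph $tK_1\vee R$ with the same scaling, each vertex $u$ of the independent set satisfies $\rho x_u=n-t$. We measure the deviation from this by
\[
D(u)=n-t-\rho x_u\quad(u\in L),\qquad D=\sum_{u\in L}D(u).
\]
Put $h=n-t-\rho$. Since $x(L)=t+\mu$, we have $D=th-\rho\mu=-f_t(\rho)$.

\begin{lem}\label{lem-3.2}
{\rm(i)} If $t$ is admissible, then $D\le0$.

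{\rm(ii)} If $t-1$ is admissible, then $D\le h-t+1$.

{\rm(iii)} If $t$ is not admissible, then $t\le k-1$ and both $t-1$ and $t+1$ are admissible.

{\rm(iv)} $D\le1$, and $D<1$ if $t=1$.
\end{lem}

\begin{proof}
For admissible $p$ we have $\rho\ge\rho_p$, so $f_p(\rho)\ge0$ and $D\le f_p(\rho)-f_t(\rho)$. The right side equals $0$, $h-t+1$ and $t-h+1$ for $p=t$, $t-1$ and $t+1$, respectively. This proves (i) and (ii). If $t$ is not admissible, then $t\not\equiv k\pmod 2$, which gives (iii) and $D\le1-|h-t|$. Finally, if $t=1$ and $D=1$, then $h=1$ and $\rho\mu=th-D=0$, which is false.
\end{proof}

\begin{lem}\label{lem-3.3}
$L=T$.
\end{lem}

\begin{proof}
Suppose not. Then $n-t\ge|S|+1$. Let $u\in L$. By \eqref{eq-sigma}, $\sum_{w\in N_L(u)}\eps(w)\le k\sigma(u)+t-1$. So \eqref{eq-basic} and Lemma \ref{lem-3.1}(ii) yield
\[
D(u)\ge1+\sigma(u)-\frac{k\sigma(u)+t-1}{\rho+1}\ge1-\frac{t-1}{\rho+1}.
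\]
Hence $D\ge1+(t-1)\big(1-\frac t{\rho+1}\big)$. As $t<\rho+1$, this contradicts Lemma \ref{lem-3.2}(iv).
\end{proof}

From now on $t=|T|$ and $D(u)=|S|-x(N(u))$. Put
\[
\eta=|S|-k,\qquad \sigma=\sum_{u\in T}\sigma(u),\qquad \zeta=\sum_{w\in T}d_T(w)z_w .
\]
Then $h=\eta-\mu$, and $1\le\eps(u)=\eta-\sigma(u)\le\eta$ for $u\in T$. Moreover,
\begin{equation}\label{eq-D}
D=\sigma-\zeta+\sum_{v\in S}d_T(v)(1-x_v)\ge\sigma-\zeta .
\end{equation}

\begin{lem}\label{lem-3.4}
If $T$ is independent, then every vertex of $T$ is adjacent to every vertex of $S$.
\end{lem}

\begin{proof}
Here $\zeta=0$, and $\sigma$ is the number of non-adjacent pairs in $T\times S$. Suppose that $\sigma\ge1$. Since $D\le1$, \eqref{eq-D} shows that all neighbours of vertices of $T$ lie in $S_1=\{v\in S\mid x_v=1\}$. By Lemma \ref{lem-3.1}(i), each vertex of $S_1$ is adjacent to all of $T$ and has its other neighbours in $S_1$. As $G$ is connected, $S_1=S$. Thus $\sigma=0$, a contradiction.
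\end{proof}

It remains to exclude edges inside $T$.

\begin{lem}\label{lem-3.5}
If $T$ is not independent, then $t\ge3$.
\end{lem}

\begin{proof}
Suppose that $T=\{u,w\}$ and $uw\in E(G)$. In $G-uw$, the vertices $u$ and $w$ can be separated by fewer than $k$ vertices or edges. So they have at most $k-1$ common neighbours, and $d(u)+d(w)\le|S|+k+1$. Equivalently, $\eps(u)+\eps(w)\le\eta+1$ and $\sigma\ge\eta-1$.

The vertex $u$ has at least $k$ neighbours in $S$. One of them is not adjacent to $w$, and so has entry less than $1$ by Lemma \ref{lem-3.1}(i). Since $\zeta=\mu$, \eqref{eq-D} gives
\[
D>\eta-1-\mu=h-1 .
\]
By Lemma \ref{lem-3.2}(ii), $1$ is not admissible. As $k\ge3$, this means that $n$ and $k$ are both even. Then $2$ is admissible, and $\eta=n-k-2$ is even, so $\eta\ge2$. By Lemma \ref{lem-3.1}(ii), $\mu\le\frac{\eta+1}{\rho+1}<\frac{\eta+1}4<\eta-1$. Hence $D>0$, contrary to Lemma \ref{lem-3.2}(i).
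\end{proof}

\begin{lem}\label{lem-3.6}
In the vertex case, $T$ is independent.
\end{lem}

\begin{proof}
Suppose that $uw$ is an edge of $G[T]$. Then $t\ge3$. By \eqref{eq-vertex}, $\sigma(u)\ge\eps(w)-1=\eta-1-\sigma(w)$, so
\begin{equation}\label{eq-eta}
\eta\le\sigma+1 .
\end{equation}
Summing \eqref{eq-vertex} over $T$ and using Lemma \ref{lem-2.1}, we get
\[
\sum_{v\in T}d_T(v)\eps(v)\le\sigma+2e(T)\le\sigma+2k-2.
\]
Thus Lemma \ref{lem-3.1}(ii) and \eqref{eq-D} give
\begin{equation}\label{eq-Dv}
D>\sigma-\frac{\sigma+2k-2}{k+1}=\frac{k(\sigma-2)+2}{k+1}.
\end{equation}
As $D\le1$, we have $\sigma\le2$. Hence $\eta\le3$, and $z_v\le\frac3{\rho+1}<1$ for all $v\in T$.

\textbf{Case 1: $t$ is not admissible.}
Since $G[T]$ is a forest, $\sum_{v\in T}\max\{d_T(v)-1,0\}\le t-2$. As $t\ge3$ and all $z_v<1$, it follows that $\zeta<\mu+t-2$. By \eqref{eq-D} and \eqref{eq-eta},
\[
D>\eta-1-\mu-t+2=h-t+1 .
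\]
This contradicts Lemma \ref{lem-3.2}(ii) and (iii).

\textbf{Case 2: $t$ is admissible.}
Then $D\le0$, so $\sigma\le1$ by \eqref{eq-Dv}.

Suppose that $\sigma=1$, say $\sigma(v)=1$. Then $\eta=\eps(v)+1\ge2$, so $\eta=2$ by \eqref{eq-eta}. Thus $\eps(v)=1$, and every other $v'\in T$ has $\eps(v')=2$ and $\sigma(v')=0$. By \eqref{eq-vertex}, every edge of $G[T]$ contains $v$, and $d_T(v)\le1$. Hence $\zeta\le\frac3{\rho+1}<1$ and $D>0$, a contradiction.

So $\sigma=0$. Then $\eta=1$, $n=k+t+1$, and $\eps(v)=1$ for all $v\in T$. The forest $G[T]$ is not complete, as $t\ge3$. So Lemma \ref{lem-3.1}(ii) gives $(\rho+1)\mu<t$, and in particular $\mu<1$. Therefore
\[
f_1(\rho)=\rho\mu-(t-\mu)<0,\qquad f_2(\rho)=f_1(\rho)-(t-2-\mu)<0 .
\]
One of $1$ and $2$ is admissible, so this contradicts $\rho\ge\theta$.
\end{proof}

\begin{lem}\label{lem-3.7}
In the edge case, $T$ is independent.
\end{lem}

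\begin{proof}
Suppose that $G[T]$ has an edge. Then $t\ge3$. For $u\in T$ and a tight set $B$ avoiding $u$, put $W=N_B(u)$ and
\[
g(u,B)=s(B)-x(W).
\]
By Lemma \ref{lem-2.3}(ii), $D(u)\ge\sum_{B\in\mathcal B(u)}g(u,B)$. By Lemma \ref{lem-3.1},
\begin{equation}\label{eq-xW}
x(W)\le|W|+\frac{\vol(W)-k|W|}{k+1}\le\frac{\vol(W)}k,
\end{equation}
and the last inequality is strict if $W\cap T\ne\varnothing$. Combining this with Lemma \ref{lem-2.4} and \eqref{eq-side}, we obtain three estimates.
\begin{itemize}
\item[(a)] If $B$ is deep, then $g(u,B)\ge k-1-|B\cap T|\ge k-t$, and $g(u,B)>k-t$ if $W\cap T\neq\varnothing$.
\item[(b)] Unless $B$ is an end, $|W|=k$ and $W\cap T\ne\varnothing$, we have $g(u,B)\ge0$, with strict inequality if $W\cap T\neq\varnothing$.
\item[(c)] In all cases $g(u,B)\ge-\frac{|W\cap T|}{k+1}$.
\end{itemize}
For (c), use the first inequality of \eqref{eq-xW} together with both parts of \eqref{eq-side}.

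Let $Z$ be the set of vertices $v\in T$ for which there are an end $Y\ni v$ and a neighbour $u\in T\setminus Y$ of $v$ with $d_Y(u)=k$. In this situation all edges leaving $Y$ end at $u$. Since $Y\cap T$ is independent, $u$ is the only neighbour of $v$ in $T$.

\textbf{Case 1: $Z\ne\varnothing$.}
By (b) and (c), $D(w)\ge-\frac{d_Z(w)}{k+1}$ for every $w\in T$. As $\sum_{w\in T}d_Z(w)=|Z|$, we get
\begin{equation}\label{eq-Z}
D\ge\sum_{v\in Z}\Big(D(v)-\frac1{k+1}\Big).
\end{equation}
Fix $v\in Z$, with $Y$ and $u$ as above, and let $s'=|S|-s(Y)$. Exactly $\eps(u)>0$ edges leave the set $V\setminus(Y\cup\{u\})$, so $\eps(u)\ge k$. We also have $Y\in\mathcal B(u)$. Indeed, if $B\supsetneq Y$ were a tight set avoiding $u$, then no edge would leave $B\setminus Y$. Applying \eqref{eq-side} to the other members of $\mathcal B(u)$, we get $\eps(u)=d(u)-d_Y(u)\le s'$. Thus $s'\ge k$, and
\[
D(v)\ge s'-x_u>s'-1-\frac{s'}{k+1}\ge\frac{k^2}{k+1}-1=k-2+\frac1{k+1}.
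\]
Now \eqref{eq-Z} gives $D>k-2\ge1$, contrary to Lemma \ref{lem-3.2}(iv).

\textbf{Case 2: $Z=\varnothing$.}
By (b), every $g(u,B)$ is non-negative. Hence $D(u)\ge0$ for all $u\in T$, and $D(u)>0$ if $u$ has a neighbour in $T$. So $D>0$, and Lemma \ref{lem-3.2} shows that
\begin{equation}\label{eq-last}
t\le k-1,\qquad D\le1,\qquad D\le h-t+1 .
\end{equation}
An edge of $G[T]$ leaves some tight set. Both this set and its complement are heavy, so there are two disjoint ends $Y$ and $Y'$. Let $B=V\setminus Y$ and $u\in Y\cap T$. Since $N_Y(u)\subseteq S$, we have $D(u)\ge g(u,B)$.

Suppose that $B$ is deep. Then $D(u)\ge k-t\ge1$ by (a). If $u$ has a neighbour in $T$, then this neighbour lies in $B$, and $D(u)>1$. If not, then $D(w)>0$ for some other $w\in T$. Either way $D>1$, contrary to \eqref{eq-last}.

Hence $|B\setminus Y'|\le1$. We choose $w\in B\cap T$ with $D(w)\ge g(w,Y)$, as follows. If $B\setminus Y'$ consists of a vertex of $T$, let $w$ be this vertex; then $D(w)=g(w,Y)+g(w,Y')$. Otherwise $B\cap T=Y'\cap T$ is independent, and any $w\in B\cap T$ will do.

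There are $k$ edges between $Y$ and $B$, so $d_B(u)+d_Y(w)\le k+1$. The sets $N_B(u)$ and $N_Y(w)$ are disjoint, and thus $x(N_B(u))+x(N_Y(w))\le k+1+\mu$. Therefore
\[
D\ge g(u,B)+g(w,Y)\ge|S|-k-1-\mu=h-1>h-t+1,
\]
because $t\ge3$. This contradicts \eqref{eq-last}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm-1.3}]
Let $G$ be a minimally $k$-(edge)-connected graph of order $n$ with $\rho(G)\ge\theta$, and put $p=|T|$. We claim that $G=pK_1\vee R$, where $R=G[S]$ is $(k-p)$-regular. This is trivial if $p=0$, and otherwise it follows from Lemmas \ref{lem-3.4}, \ref{lem-3.6} and \ref{lem-3.7}. Since $R$ exists, $(n-p)(k-p)$ is even. In the vertex case with $p<k$, the graph $R=G-T$ is $(k-p)$-connected. Then $p\ne k-1$, since otherwise $R$ would be a connected $1$-regular graph of order $n-p\ge k+1>2$. So $p$ is admissible and $\rho(G)=\rho_p\le\theta$. Hence $\rho(G)=\theta$, and $G$ has the stated form.

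Conversely, let $p$ be admissible with $\rho_p=\theta$. As $\theta\ge k$, we have $n-p\ge k$. A $(k-p)$-regular graph $R$ of order $n-p$ exists, because $k-p<n-p$ and $(n-p)(k-p)$ is even. If $k-p\ge2$, it can be chosen $(k-p)$-connected, by Harary's construction \cite{Harary}. So graphs $H=pK_1\vee R$ as in the theorem exist. Any such $H$ has spectral radius $\theta$ and minimum degree $k$, and each of its edges has an endpoint of degree $k$. It remains to show that $H$ is $k$-(edge)-connected.

In the vertex case, a separating set of $H$ either contains $V(R)$, or contains the $p$ independent vertices and a separating set of $R$. In both situations it has at least $k$ vertices.

In the edge case, suppose that $\partial(X)<k$ for some nonempty proper subset $X$ of $V(H)$. By \eqref{eq-cut}, both $X$ and its complement have at least $k+1$ vertices. So each of them contains a vertex with no neighbour in the other. Hence $n\ge2k+2$, and $H$ has two vertices that are neither adjacent nor have a common neighbour. The latter forces $p=0$, so $\theta=k$. But one of $1$ and $2$ is admissible, and $\rho_1,\rho_2>k$ because $n\ge k+3$. This contradiction completes the proof.
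\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.4}]
By Theorem \ref{thm-1.3}, $K_{k,n-k}$ is extremal if and only if $\rho_k\ge\rho_p$ for all admissible $p<k$. The largest such $p$ is $k-c$. For $p<k$,
\[
f_p(\rho_k)=f_p(\rho_k)-f_k(\rho_k)=(k-p)(n-k-p-\rho_k),
\]
so $\rho_k-\rho_p$ has the same sign as $n-k-p-\rho_k$. Thus $K_{k,n-k}$ is extremal if and only if
\begin{equation}\label{eq-thr}
n-2k+c\ge\sqrt{k(n-k)} .
\end{equation}
If \eqref{eq-thr} is strict, then $k$ is the only admissible $p$ with $\rho_p=\theta$, and the extremal graph is unique. If equality holds, then $p=k-c$ gives another extremal graph, which contains a triangle.

Inequality \eqref{eq-thr} is quadratic in $\sqrt{n-k}$, and it is equivalent to $\sqrt{n-k}\ge\frac12\big(\sqrt k+\sqrt{5k-4c}\big)$. Squaring gives the stated bound on $n$. This bound is less than $\frac{5+\sqrt5}2k-1$ for $c\in\{1,2\}$.
\end{proof}

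\end{document}
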